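\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cfs}{$\mathcal{CFS}$}

\title{Divergence in random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the right-angled Coxeter group on an Erd\H{o}s--R\'enyi graph $G(n,p)$. We show that the divergence of $W$ changes from exponential to polynomial at the sharp threshold $p=1/(2\sqrt{n\log n})$, which is also the threshold for relative hyperbolicity. Above the threshold, the degree of the polynomial is asymptotic to $\log_2(1/np^2)$ as $np^2\to0$. The proofs combine bootstrap percolation with a bound on treewidth in terms of divergence.
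\end{abstract}

\section{Introduction}

The divergence of a one-ended group records the length of the detour needed to join two points at distance $r$ from a basepoint without entering the ball of radius $r$. It is linear for $\mathbb Z^2$ and exponential for hyperbolic groups, and Gromov~\cite{gromov} expected no intermediate behaviour in non-positive curvature. Gersten~\cite{gersten}, who made divergence into a quasi-isometry invariant, found CAT(0) groups for which it is quadratic. Polynomials of all higher degrees were later realised by Macura~\cite{macura} and by Behrstock--Dru\c{t}u~\cite{BD}.

All of these functions occur among right-angled Coxeter groups. For a finite simplicial graph $\G$, the group $W_\G$ is generated by one involution for each vertex, with two generators commuting when their vertices are adjacent. Dani--Thomas~\cite{DT} characterised linear and quadratic divergence for triangle-free $\G$, the latter by a condition on four-cycles called \cfs, and they exhibited for each $d$ a graph whose group has divergence $r^d$. Behrstock--Hagen--Sisto~\cite{BHS} proved that a one-ended $W_\G$ is either relatively hyperbolic, with exponential divergence, or thick, with at most polynomial divergence. Levcovitz~\cite{L1,L2} then showed that in the thick case the divergence is exactly $r^{h+1}$, where $h$ is a combinatorial invariant of $\G$ called the hypergraph index.

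The graphs of Dani--Thomas are built by hand, and it is natural to ask which divergence functions are typical. The standard model, going back to Charney--Farber~\cite{CF}, takes $\G$ to be the random graph $G(n,p)$, which has $n$ vertices and contains each possible edge independently with probability $p=p(n)$. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. The study of divergence in this model was begun in~\cite{BHS} and continued by Behrstock--Falgas-Ravry--Hagen--Susse~\cite{BFHS}. Behrstock--Falgas-Ravry--Susse~\cite{BFS} found the threshold for quadratic divergence, which lies at $np^2=\sqrt6-2$. Behrstock--\c{C}i\c{c}eksiz--Falgas-Ravry~\cite{BCF} proved that the divergence is cubic in a window just below this value, and that $W_\G$ is relatively hyperbolic for $p\le 1/(4\sqrt{n\log n})$. These results leave a range of densities, with endpoints differing by a factor of order $\sqrt{\log n}$, in which the divergence might be either polynomial or exponential. They also leave open whether any degree above three is typical.

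We answer both questions. The first theorem locates the transition, including the constant.

\begin{thm}\label{thm:threshold}
Fix $\eps>0$ and let $\G=G(n,p)$.
\begin{enumerate}
\item If $\dfrac{2\log n}{n}\le p\le\dfrac{1-\eps}{2\sqrt{n\log n}}$, then a.a.s.\ $W_\G$ is one-ended and relatively hyperbolic, and has exponential divergence.
\item If $\dfrac{1+\eps}{2\sqrt{n\log n}}\le p\le\dfrac1{\sqrt n}$, then a.a.s.\ $W_\G$ is one-ended and thick, and has polynomial divergence.
\end{enumerate}
\end{thm}

The lower limit on $p$ in part (1) serves only to make $W_\G$ one-ended. Since $\sqrt6-2<1$, the range in part (2) overlaps the quadratic range of~\cite{BFS}. In particular, there is no constant $c>0$ for which $W_\G$ is typically relatively hyperbolic at $p=c/\sqrt n$.

The second theorem estimates the degree throughout the new range. We write $\log^*x$ for the number of times the natural logarithm must be applied to $x$ to reach a number at most $1$.

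\begin{thm}\label{thm:degree}
There are an absolute constant $C$ and, for each $\eps>0$, a constant $C_\eps$ with the following property. Let $p$ be as in Theorem~\ref{thm:threshold}(2) and put $\lambda=np^2$. Then a.a.s.\ $W_\G$ has divergence $r^d$ and is thick of order $d-1$, for an integer $d$ satisfying
\[
\log_2(1/\lambda)-C\ \le\ d\ \le\ \log_2(1/\lambda)+\log^*(1/\lambda)+C_\eps .
\]
\end{thm}

So polynomial divergence of large degree is a generic phenomenon. At $p=c/\sqrt n$ the degree stays bounded as $n\to\infty$, but it tends to infinity as $c\to0$. Just above the threshold it is $(1+o(1))\log_2\log n$. We do not determine the degree exactly. In particular, we do not know whether the term $\log^*(1/\lambda)$ is needed, or whether every integer $d\ge4$ is a.a.s.\ the degree at some density.

Both theorems are proved by estimating the hypergraph index, whose definition is recalled in Section~\ref{sec:index}. It is the number of rounds needed to cover $\G$ by a process in which two sets merge when they share a pair of non-adjacent vertices. The simplest merge adds to a set one vertex with two non-adjacent neighbours in it, and this is nearly the rule of two-neighbour bootstrap percolation. Angel--Kolesnik~\cite{AK} showed that $1/(2\sqrt{n\log n})$ is the threshold for some pair of vertices to infect all of $G(n,p)$ under that rule, which explains the constant in Theorem~\ref{thm:threshold}. We need a version of their result with non-adjacent neighbours and with very few rounds, and we prove one from scratch in Section~\ref{sec:upper}.

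For Theorem~\ref{thm:threshold}(1) we must show that merges of large sets do not lower the threshold. This is done in Section~\ref{sec:exp}. It relies on a relative form, proved in Section~\ref{sec:clusters}, of the theorem in~\cite{BCF} that a thick graph on $m$ vertices has at least $2m-4$ edges. The vertex-by-vertex exposure used there is standard in bootstrap percolation~\cite{JLTV}. The idea of gaining an exponential factor from minimum degree three comes from Kolesnik's work~\cite{kolesnik} on $K_4$-percolation.

The lower bound on the degree needs a different method, because one round of the process can merge an arbitrarily long chain of overlapping sets. In Section~\ref{sec:lower} we prove a deterministic statement. If $\G$ has hypergraph index $k$, then any few vertices lie in a subgraph of treewidth $O(2^k)$ with about twice as many edges as vertices, unless $\G$ contains a still denser subgraph of such treewidth. A counting argument rules out both possibilities when $2^k\lambda$ is small.

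\section{Divergence and the hypergraph index}\label{sec:index}

This section reduces the two theorems to statements about graphs. Let $\G$ be a finite simplicial graph with vertex set $V$. We identify a subset of $V$ with the subgraph that it induces.

The group $W_\G$ is one-ended if $\G$ is connected, is not a clique and has no separating clique~\cite[Theorem 8.7.2]{davis}. Its \emph{divergence} is then the following function of $r$. For two vertices of the standard Cayley graph at distance $r$ from the identity, take the length of a shortest path between them which avoids the open ball of radius $r$, and then take the maximum over all such pairs. This function is considered up to the usual equivalence; see~\cite[Section 2]{DT}.

A \emph{non-edge} is a pair of distinct non-adjacent vertices. A \emph{centre} of a non-edge $f$ is a vertex adjacent to both of its ends. Let $S(f)$ consist of the ends and the centres of $f$. A \emph{square} is an induced four-cycle.

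\begin{definition}\label{def:levels}
For each $j\ge0$ the non-edges are partitioned into \emph{level-$j$ classes}. The \emph{support} of a class is the union of the sets $S(f)$ over its members $f$. The level-$0$ classes are the singletons. Two level-$j$ classes are adjacent if their supports contain a common non-edge, and the level-$(j+1)$ classes are the unions of the connected components of this relation. Let $h(\G)$ be the least $j\ge1$ for which $V$ is a level-$j$ support, or $\infty$ if there is none. A set $U\subseteq V$ \emph{has level at most $j$} if it is a level-$j$ support of the subgraph induced on $U$.
\end{definition}

The following facts are immediate from the definition, using induction on $j$ for the last.

\begin{obs}\label{obs:levels}\hfill
\begin{enumerate}
\item Any non-edge in the support of a level-$j$ class belongs to the level-$(j+1)$ class containing that class. Its centres therefore lie in the corresponding level-$(j+1)$ support.
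\item The level-$1$ classes are those of the equivalence relation generated by being the two diagonals of a square.
\item Each level-$j$ class of an induced subgraph is contained in a level-$j$ class of $\G$.
\end{enumerate}
\end{obs}

Levcovitz~\cite{L1} defines the hypergraph index by the same recursion, with different initial sets. These are the maximal subgraphs that are either joins of two non-cliques, or joins of a non-edge with a nonempty clique. The non-edges of such a subgraph all belong to one level-$1$ class, whose support contains the subgraph. Conversely, each square, and each $S(f)$ with at least three vertices, lies in such a subgraph. Hence the two recursions give the same sets from level $1$ onwards, apart from non-edges without centres, which create no new adjacencies.

Levcovitz also requires $\G$ to contain a square for its index to be finite, and assigns index $0$ to joins of two non-cliques. If there are no squares then every support has the form $S(f)$. So for a connected graph which is not a join, the hypergraph index is $h(\G)$. The next theorem is proved in~\cite[Theorem A]{L2} for finite $h$. The case $h=\infty$ rests on~\cite{BHS,sisto}; see also~\cite{L1,DNST}.

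\begin{thm}[Levcovitz]\label{thm:lev}
Suppose that $W_\G$ is one-ended and that $\G$ is not a join, and let $h=h(\G)$. If $h$ is finite, then $W_\G$ has divergence $r^{h+1}$ and is strongly thick of order $h$. If $h=\infty$, then $W_\G$ is relatively hyperbolic and has exponential divergence.
\end{thm}

For $2\log n/n\le p\le n^{-1/2}$, the graph $G(n,p)$ is a.a.s.\ $6$-connected, contains no $K_6$ and has maximum degree less than $n/2$; see~\cite{bollobas}. It then satisfies the hypotheses of Theorem~\ref{thm:lev}. Theorems~\ref{thm:threshold} and~\ref{thm:degree} thus follow from Propositions~\ref{prop:exp}, \ref{prop:upper} and~\ref{prop:lower} below.

\section{Clusters}\label{sec:clusters}

We now collect the deterministic facts about supports on which both lower bounds depend. Section~\ref{sec:trees} describes how supports are assembled, Section~\ref{sec:def} counts their edges, and Section~\ref{sec:tight} examines the case of equality. The graph $\G$ is arbitrary throughout.

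\subsection{Merge trees}\label{sec:trees}

A \emph{cherry} is an induced path on three vertices, that is, a non-edge together with one of its centres. The \emph{clusters} form the smallest family of vertex sets which contains the cherries, and which contains the \emph{merge} $U_1\cup U_2$ of any two of its members sharing a non-edge. The construction of a cluster is recorded by a \emph{merge tree}. Its leaves are cherries, and every other node is the merge of its two children.

A level-$j$ support $B$ with at least three vertices is a cluster, and we give it a \emph{standard} merge tree. If $j=0$, add its cherries one at a time. If $j\ge1$, take the level-$(j-1)$ supports of its class which have at least three vertices, each with a standard merge tree. Add them one at a time, so that each shares a non-edge with an earlier one.

\begin{obs}\label{obs:standard}
Every node of a standard merge tree of $B$ has level at most $j$. If $j\ge1$, then any non-edge common to the two children of a node belongs to the class of $B$.
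\end{obs}

The first statement holds because a support is assembled only from non-edges and centres that it contains. For the second, one of the two children lies in a level-$(j-1)$ support of the class, so Observation~\ref{obs:levels}(1) applies.

\subsection{Deficiency}\label{sec:def}

Let $e(A)$ be the number of edges in $A$, and let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. The \emph{deficiency} $\delta(A)=2|A|-e(A)$ satisfies
\begin{equation}\label{eq:mod}
\delta(A\cup B)=\delta(A)+\delta(B)-\delta(A\cap B)-e(A\setminus B,B\setminus A).
\end{equation}
Non-edges, cherries and squares have deficiency $4$, and triangles have deficiency $3$. Call a set \emph{big} if it is a non-edge or has at least three vertices.

\begin{lemma}\label{lem:dense}
If $U$ is a cluster and $Z\subseteq U$ is big, then $\delta(U)\le\delta(Z)$. In particular $\delta(U)\le4$. The inequality $\delta(U)\le\delta(Z)$ is strict if $U$ is the merge of $U_1$ and $U_2$, neither $Z\cap U_1$ nor $Z\cap U_2$ is big, and $|Z|\ge4$.
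\end{lemma}

\begin{proof}
This is clear for cherries. Let $U$ be the merge of clusters $U_1$ and $U_2$ for which it holds. By~\eqref{eq:mod}, we have $\delta(Y\cup U_i)\le\delta(Y)$ whenever $Y\cap U_i$ is big. If $Z\cap U_1$ is big, two applications give $\delta(U)\le\delta(Z\cup U_1)\le\delta(Z)$. The same works if $Z\cap U_2$ is big.

Otherwise each $Z\cap U_i$ contains at most one edge. Put $c=e(U_1\setminus U_2,U_2\setminus U_1)$, so that $\delta(U)\le\delta(U_1)-c\le 4-c$. If $Z$ is a non-edge we are done. If not, then $\delta(Z)\ge2|Z|-2-c\ge4-c$, and the last inequality is strict when $|Z|\ge4$.
\end{proof}

A big subset $Z$ of a cluster $U$ is \emph{tight in $U$} if $\delta(Z)=\delta(U)$. Combining the lemma with~\eqref{eq:mod} gives the following.

\begin{obs}\label{obs:add}
If $U$ is a cluster and $U\cap Y$ is big, then $\delta(Y\cup U)\le\delta(Y)$. Equality holds exactly when $U\cap Y$ is tight in $U$ and no edge joins $U\setminus Y$ to $Y\setminus U$.
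\end{obs}

\begin{lemma}\label{lem:side}
Let $U$ be a cluster such that $U\cap Y$ is big and $U\not\subseteq Y$. Then there are a nonempty set $A\subseteq U\setminus Y$ and a set $Z\subseteq Y$ with $|Z|\le4$ such that at least $2|A|$ edges of $A\cup Z$ have an end in $A$.
\end{lemma}

\begin{proof}
Among the nodes of a merge tree of $U$, take a minimal node $U'$ such that $U'\cap Y$ is big and $U'\not\subseteq Y$. Suppose that $U'$ is not a cherry. If one child lay in $Y$, the other would share a non-edge with $Y$, and so would also lie in $Y$ by minimality. Hence neither child lies in $Y$, and each meets $Y$ in at most two vertices. In either case $Z=U'\cap Y$ has at most four vertices. By Lemma~\ref{lem:dense} we may take $A=U'\setminus Y$.
\end{proof}

\subsection{Tight subsets}\label{sec:tight}

\begin{lemma}\label{lem:cut}
Suppose that a cluster $U$ is partitioned into a clique $C$ and nonempty sets $A$ and $B$ with $e(A,B)=0$. Then $U$ contains exactly one non-edge.
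\end{lemma}

\begin{proof}
This holds for cherries. Let $U$ be the merge of $U_1$ and $U_2$ along a non-edge $g$. Some end of $g$ lies outside $C$, say in $A$, and some $U_i$, say $U_1$, meets $B$. By induction $g$ is the only non-edge of $U_1$, so it joins $A$ to $B$. It is then also the only non-edge of $U_2$. All other vertices of $U$ are centres of $g$, so they lie in $C$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $I$ be tight in a cluster $U$, with $|I|\ge4$, and fix a merge tree of $U$. Then $I$ is a cluster. Moreover, some non-edge in $I$ has two centres in $I$ and is common to the two children of a node.
\end{lemma}

\begin{proof}
We use induction on the merge tree. Let $U_1$ and $U_2$ be the children of $U$, and put $J=U_1\cap U_2$ and $I_i=I\cap U_i$. Lemma~\ref{lem:dense} and Observation~\ref{obs:add} give:
\begin{itemize}
\item[$(\dagger)$] If $Y$ is tight in $U$ and $Y\cap U_i$ is big, then $Y\cup U_i$ is tight in $U$, the set $Y\cap U_i$ is tight in $U_i$, and no edge joins $U_i\setminus Y$ to $Y\setminus U_i$.
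\end{itemize}
So if $I$ lies in one child, the result follows by induction. Assume that it does not.

By the last part of Lemma~\ref{lem:dense} we may suppose that $I_1$ is big. Applying $(\dagger)$ first to $I$ and then to $I\cup U_1$, we see that $I_2\cup J$ is tight in $U_2$. Thus $\delta(I_2\cup J)\le\delta(J)$, so at least two edges of $I_2\cup J$ have an end in $I\setminus U_1$. By $(\dagger)$, none of them has an end in $J\setminus I$. They therefore lie in $I_2$, and $|I_2|\ge3$. We may now exchange the roles of the two children. We find that $|I_1|\ge3$, that $I_1\cup J$ is tight in $U_1$, and that no edge joins $I_1\setminus J$ to $J\setminus I$.

Suppose that $I\cap J$ is a clique. Since $J$ contains a non-edge, $J\setminus I$ is nonempty. Then $I_1\cup J$ has at least four vertices, so it is a cluster by induction. The clique $I\cap J$ separates it, and it has one non-edge in $J$ and another between $I_1\setminus J$ and $J\setminus I$. This contradicts Lemma~\ref{lem:cut}.

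Hence $I_1$ and $I_2$ share a non-edge $g\subseteq J$. Each $I_i$ is tight in $U_i$, so it is either a cherry or, by induction, a cluster with at least four vertices. Thus $I$ is a cluster. If both $I_i$ are cherries then $g$ is the required non-edge. Otherwise induction provides one.
\end{proof}

\section{Exponential divergence in random right-angled Coxeter groups}\label{sec:exp}

Part (1) of Theorem~\ref{thm:threshold} is a consequence of the following result.

\begin{prop}\label{prop:exp}
Fix $0<\eps<1$, and suppose that $np^2\le\mu$, where $\mu=(1-\eps)/(4\log n)$. Then a.a.s.\ the vertex set of $\G=G(n,p)$ is not a cluster. Hence $h(\G)=\infty$.
\end{prop}

\begin{proof}
Put $M=\lfloor1/\mu\rfloor$. We describe a way of exploring $\G$ which can reach $M$ vertices whenever $V$ is a cluster. We then show that a.a.s.\ it cannot.

\subsection*{Explorations}
An exploration keeps a list of $s$ \emph{discovered} vertices, of which the first $t$ are \emph{processed}. It starts from a pair of vertices, with $s=2$ and $t=0$, and it \emph{succeeds} as soon as $s\ge M$. There are two kinds of step.
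\begin{itemize}
\item If $t<s$, process the next vertex. Append to the list, in a fixed order, all undiscovered vertices which now have two processed neighbours.
\item If $t=s$, choose a \emph{jump} $(A,F)$, if one exists, and append $A$ to the list. Here $A$ is a set of undiscovered vertices with $3\le|A|\le t$, and $F$ is a set of exactly $2|A|$ edges of $\G$. Each edge of $F$ joins a vertex of $A$ to another vertex of $A$ or to a discovered vertex. Each vertex of $A$ lies on at least three edges of $F$, and at most four discovered vertices lie on edges of $F$.
\end{itemize}
After each step, every undiscovered vertex has at most one processed neighbour.

\begin{claim}
If $V$ is a cluster, then some exploration succeeds.
\end{claim}

Descend a merge tree of $V$, always choosing a child with the larger number of vertices. This gives clusters $H_0\subseteq H_1\subseteq\dots\subseteq V$, where $H_0$ is a cherry and $H_{i+1}$ is the merge of $H_i$ and a cluster $L_i$ with $|L_i|\le|H_i|$. Start from the non-edge of $H_0$. Suppose that we reach $t=s<M$, with discovered set $Y\supseteq H_0$, and let $i$ be maximal with $H_i\subseteq Y$.

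Lemma~\ref{lem:side}, applied to $L_i$, gives sets $A$ and $Z$ with $|A|\le t$. Keeping $Z$ fixed, take $A$ minimal with the property stated there, and choose $2|A|$ of the edges in question. Each vertex of $A$ has at most one neighbour in $Y$, so $|A|\ge3$. A vertex on at most two chosen edges could be deleted from $A$, contradicting minimality. So we have a jump, and the claim follows.

\subsection*{The cost of a step}
Fix an initial segment of an exploration, including its jumps. The event that it occurs is a condition on the edges between discovered vertices, together with the condition that each undiscovered vertex has at most one processed neighbour. Given this event, any $j$ specified edges, each with an undiscovered end, are all present with probability at most $p^j$. Also, in a processing step the undiscovered vertices are appended independently, each with probability at most $tp^2$.

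Define $w(s)=\prod_{s<i\le M}\mu i$, so that $w(s)=1$ for $s\ge M$. For $1\le t\le s<M$ we have $w(s+x)\le w(s)(\mu t)^{-x}$. So if a processing step appends $X$ vertices, then
\begin{equation}\label{eq:process}
\E\,w(s+X)\le w(s)\exp\bigl(ntp^2((\mu t)^{-1}-1)\bigr)\le w(s)\,\e^{1-\mu t}.
\end{equation}
The outer inequality also holds for $t=0$, when $X=0$.

Now let $t=s$. Consider the potential jumps $(A,F)$ with $|A|=j$ in which each vertex of $A$ is joined to at most one discovered vertex, and write their number as $c_jn^j$. The expected sum of $w(t+|A|)$ over all jumps is at most $\kappa_tw(t)$, where $\kappa_t$ is any upper bound for $\sum_{3\le j\le t}c_jt^{-j}$.

If $j=3$, then $A$ spans a triangle and each of its vertices is joined to a discovered vertex. So $c_3\le t^3/6$. If $j=4$, then either each vertex of $A$ is joined to a discovered vertex and four of the six pairs in $A$ belong to $F$, or fewer discovered vertices are used. So $c_4\le15t^4/24+O(t^3)$.

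For $j\ge5$, fix $A$ and a set of four discovered vertices. Ordering and orienting the edges of $F$ gives $4^j(2j)!$ sequences of $4j$ vertices, in which each vertex of $A$ appears at least three times. The total number of such sequences is $(4j)!$ times the coefficient of $x^{4j}$ in $(\e^x-1-x-x^2/2)^j\e^{4x}$. Evaluating at $x=3$ bounds this coefficient by $\e^{12}(11.6/81)^j$. Since $(4j)!\le64^j(2j)!\,j!\,j!$ and $16\cdot11.6/(81\e)<0.85$, we obtain
\[
c_j\le\frac{t^4}{j!}\cdot\frac{(4j)!}{4^j(2j)!}\,\e^{12}\Bigl(\frac{11.6}{81}\Bigr)^j=O\bigl(t^4(0.85j)^j\bigr).
\]
As $5\le j\le t$, this gives $c_jt^{-j}=O(j^5\,0.85^j/t)$. We may therefore take $\kappa_t=\frac16+\frac{15}{24}+O(1/t)$. This is less than $1$ once $t$ exceeds an absolute constant.

\subsection*{Counting explorations}
Let $\Phi(t)=\prod_{t\le u<M}\e^{1-\mu u}\max\{1,\kappa_u\}$. Every factor is at least $1$, and a jump which does not end the exploration is followed by a processing step. By~\eqref{eq:process} and downward induction on $t$, the conditional expected number of successful continuations from a state $(t,s)$ is at most $w(s)\Phi(t)$. Stirling's formula gives $w(2)\le\e^{-M}M^{O(1)}$, and $\Phi(0)=O(\e^{M/2})$. Hence the expected number of successful explorations is at most
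\[
n^2\e^{-M/2}M^{O(1)}=n^{2-2/(1-\eps)+o(1)},
\]
which tends to $0$.
\end{proof}

\section{Polynomial divergence in random right-angled Coxeter groups}\label{sec:poly}

It remains to estimate $h(\G)$ above the threshold. The upper bound, which also gives part (2) of Theorem~\ref{thm:threshold}, is Proposition~\ref{prop:upper}. The lower bound is Proposition~\ref{prop:lower}. Throughout, $\lambda=np^2$.

\subsection{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
For each $\eps>0$ there is a constant $C_\eps$ such that, if $(1+\eps)/(4\log n)\le\lambda\le1$, then a.a.s.
\[
h(G(n,p))\le\log_2(1/\lambda)+\log^*(1/\lambda)+C_\eps.
\]
\end{prop}

We first grow a large support in an idealised model, then find a copy of it in $G(n,p)$, and finally spread it over the whole graph.

\begin{definition}
A \emph{strategy} builds a random graph from a single non-edge. At each step, depending on the outcomes so far, it either stops or \emph{tests} a non-edge of the current graph which has not been tested before. A test adds an independent $\Po(\lambda)$ number of new vertices, each joined to the two ends of the tested non-edge and to nothing else. Here $\Po$ denotes the Poisson distribution.
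\end{definition}

The graphs built in this way are triangle-free.

\begin{lemma}\label{lem:ideal}
For each $0<\theta\le\frac12$ there is a constant $C$ with the following property. For $0<\lambda\le1$ and each integer $L\ge C/\lambda$, some strategy makes at most $(L/\lambda)^C$ tests and, with probability at least $C^{-1}\exp(-(\frac12+\theta)/\lambda)$, builds a graph having a level-$k$ support with at least $L$ vertices, where $k\le\log_2(1/\lambda)+\log^*(1/\lambda)+C$.
\end{lemma}

\begin{proof}
The strategy below can only do better when $\lambda$ is increased. We may therefore assume that $\lambda$ is small in terms of $\theta$.

A \emph{trial} from a non-edge $f$ consists of rounds. The first round tests $f$. From the vertices produced in round $i$ we select a prescribed number $x_i$, called \emph{generation $i$}, and the trial fails if there are too few. Round $i+1$ tests all non-edges in the union of generations $1,\dots,i$ which have an end in generation $i$. By Observation~\ref{obs:levels}(1), generations $1,\dots,i$ lie in the support of the level-$(i-1)$ class of $f$. The vertices of one generation are pairwise non-adjacent, and each has two older neighbours.

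Put $J(y)=\log(1/y)-1+y$ for $0<y\le1$, and $J(y)=0$ for $y>1$. For an integer $x\ge1$, Stirling's formula gives
\begin{equation}\label{eq:poisson}
\P(\Po(xy)\ge x)\ge\frac{\exp(-xJ(y))}{\e\sqrt x}.
\end{equation}
We call $xJ(y)$ the \emph{cost} of a round which needs $x$ vertices and has mean $xy$. When $y\ge1$, the probability in~\eqref{eq:poisson} is at least $\frac12$. Choose $0<\gamma\le\e^{-9}$ with $12/\log(1/\gamma)+\gamma\log(4/\gamma)<\theta/2$, and put $m=\lceil\gamma/\lambda\rceil$.

\emph{Step 1: reaching size $m$.} Define $z_1=(\log(1/\lambda))^2$ and $z_{i+1}=(\log z_i)^2$, and let $a$ be the first index with $z_a\le1/\gamma$. By induction, $\sqrt{z_i}$ is at most four times the $i$th iterated logarithm of $1/\lambda$, up to and including the first $i$ for which that logarithm is below $4$. Hence $a\le\log^*(1/\lambda)$.

Take $x_i=\lceil1/(\lambda z_i)\rceil$ for $i<a$, and $x_a=m$. The first round costs at most $x_1\log(x_1/\lambda)=o(1/\lambda)$. For $i<a$, round $i+1$ has mean at least $\lambda\binom{x_i}2\ge1/(4\lambda z_i^2)$, and $x_{i+1}\le2/(\lambda z_{i+1})$. So it costs at most $x_{i+1}\log(z_i^3)\le6/(\lambda\log z_i)$. The numbers $\log z_i$ decrease by a factor of at least $2$ at each step. These rounds therefore cost at most $12/(\lambda\log(1/\gamma))$ in total.

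\emph{Step 2: reaching size $16/\lambda$.} Take $b=\lceil40/\gamma^2\rceil$ further generations of size $m$. If the current generation is preceded by $i$ others of size $m$, then the next round makes at least $\binom m2+m(im-2)\ge(i+\frac14)m^2$ tests. Its mean is thus at least $\gamma(i+\frac14)m$. Since $J$ is decreasing and $\int_0^1J=\frac12$, the total cost of these $b$ rounds is at most
\[
m\sum_{i\ge0}J\bigl(\gamma(i+\tfrac14)\bigr)\le m\Bigl(\log\frac4\gamma+\frac1{2\gamma}\Bigr)=\frac1\lambda\Bigl(\frac12+\gamma\log\frac4\gamma+o(1)\Bigr).
\]
The following round has mean at least $40/\lambda$, and we ask it for $\lceil16/\lambda\rceil$ vertices.

\emph{Step 3: repeated squaring.} Let $K=\min\{L,\lceil4\e^{1/\lambda}\rceil\}$. From now on put $x_{i+1}=\min\{K,\lfloor\lambda x_i^2/4\rfloor\}$, and end the trial when a generation has size $K$. Each of these rounds succeeds with probability at least $\frac12$. Until the last of them we have $\lambda x_{i+1}/8\ge(\lambda x_i/8)^2$, with initial value $\lambda x_i/8\geq 2$. So there are at most $\log_2(1/\lambda)+O(1)$ such rounds.

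The whole trial has $k\le\log_2(1/\lambda)+\log^*(1/\lambda)+b+O(1)$ rounds. The factors $\e\sqrt x$ in Steps 1 and 2 and the factors $2$ in the remaining rounds have product $\exp(o(1/\lambda))$. Hence the trial succeeds with probability $q\ge\exp(-(\frac12+\theta)/\lambda)$. If $K=L$, we are done.

\emph{Step 4: branching.} Otherwise $\binom K2q\ge4$. The last generation of a successful trial contains $\binom K2$ untested non-edges, and we start a new trial from each of them. Given that the first trial succeeds, the successful trials form a Galton--Watson tree whose offspring distribution is binomial with mean at least $4$. This tree is infinite with probability at least $\frac12$. We stop after $L$ successes, which takes at most $1+L^3$ trials. By Observation~\ref{obs:levels}(1), the starting non-edges of all the trials lie in one level-$k$ class. Its support contains the last generation of each successful trial, so it has at least $L$ vertices. In all cases the number of tests is at most $(L/\lambda)^C$ for a suitable $C$.
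\end{proof}

\begin{lemma}\label{lem:transfer}
Fix $0<\sigma\le1$, let $R=n^{\sigma/20}$, and suppose that $(\log n)^{-2}\le\lambda\le1$. Suppose that, with probability at least $n^{\sigma-2}$, some strategy stops after at most $R$ tests at a graph which has at most $R$ vertices and has a given property. Then a.a.s.\ $G(n,p)$ has an induced subgraph with that property.
\end{lemma}

\begin{proof}
A \emph{record} $\alpha$ is a possible list $x_1,\dots,x_t$ of the numbers of vertices produced by the first $t$ tests. It determines a graph on $\{1,\dots,m\}$, where $m=2+\sum x_i$, together with $t$ tested non-edges. We consider only records with $t,m\le R$. Writing $\alpha!=\prod x_i!$, the probability of $\alpha$ is $\pi(\alpha)=\e^{-\lambda t}\lambda^{m-2}/\alpha!$. Call $\alpha$ \emph{good} if the strategy stops there with the required property.

For an injection $\varphi\colon\{1,\dots,m\}\to V$, let $E(\alpha,\varphi)$ be the event that $\varphi$ embeds the graph of $\alpha$ as an induced subgraph, and that no vertex outside the image is a centre of a tested non-edge. An outside vertex is such a centre with probability $tp^2+O(t^2p^3)$. Since $R^2p\to0$, we have uniformly
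\begin{equation}\label{eq:record}
\P(E(\alpha,\varphi))=(1+o(1))\,p^{2(m-2)}\e^{-\lambda t}.
\end{equation}
Let $X=\sum1_{E(\alpha,\varphi)}/\alpha!$, summed over good $\alpha$ and all $\varphi$. Then
\[
\E X=(1+o(1))\,n^2\sum_{\alpha\text{ good}}\pi(\alpha)\ge(1+o(1))n^\sigma .
\]
By Chebyshev's inequality, it is enough to show that $\E X^2\le(1+o(1))(\E X)^2$.

Fix $(\alpha,\varphi)$, with image $U$, and consider a second pair $(\alpha',\varphi')$ whose image meets $U$ in $i$ vertices. If $i\le2$, then the two share at most one edge and at most one tested non-edge, and they share neither if $i\le1$. Computing as in~\eqref{eq:record}, the probability that both events occur is at most the product of their probabilities multiplied by $1+o(1)$ if $i\le1$, and by $O(1/p)$ if $i=2$. The proportion of injections $\varphi'$ with $i=2$ is $O(R^4/n^2)=o(p)$. So the terms with $i\le2$ contribute at most $(1+o(1))(\E X)^2$.

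For the remaining terms, truncate $(\alpha',\varphi')$ just before the test which produces a third vertex of $U$. This gives a pair $(\beta,\psi)$ whose image meets $U$ in $i\le2$ vertices. The event $E(\beta,\psi)$ occurs, and the next non-edge to be tested has $3-i$ centres in $U$ outside the image of $\psi$. In a given graph, the vertices produced by each later test are determined up to order. So all pairs $(\alpha',\varphi')$ with truncation $(\beta,\psi)$ together contribute at most $1/\beta!$ to $X$.

Let $\beta$ have $m$ vertices and $t$ tests. There are at most $R^{2i}n^{m-i}$ choices of $\psi$ and $R^{3-i}$ choices of the centres. We then require $2(m-2)+2(3-i)$ edges to be present. Those inside $U$ span at most three vertices, and $U$ is triangle-free, so there are at most two of them. As before, the conditional probability given $E(\alpha,\varphi)$ is $O(p^{2(m-2)+4-2i}\e^{-\lambda t})$. Thus $\beta$ contributes $O(R^5\lambda^{2-i}\pi(\beta))$ to the conditional expectation of $X$. Since $\sum_\beta\pi(\beta)\le R+1$, the remaining terms contribute $O(R^6)\,\E X=o((\E X)^2)$ to $\E X^2$.
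\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $\eps\le1$. Fix a set $V_0$ of $n_0=\lfloor(1-\eps/4)n\rfloor$ vertices. For large $n$, the number $\lambda_0=n_0p^2$ is at least $(1+\eps/3)/(4\log n)$. Choose $\theta,\sigma>0$, depending only on $\eps$, so that $\exp(-(\frac12+\theta)/\lambda_0)\ge n^{2\sigma-2}$. Put $R=n_0^{\sigma/20}$.

Apply Lemma~\ref{lem:ideal} with parameter $\lambda_0$ and $L=\lceil n^\eta\rceil$, where $0<\eta\le\frac14$ is a constant so small that the strategy makes at most $\sqrt R$ tests. The probability that it produces more than $R$ vertices is $O(\e^{-R})$. By Lemma~\ref{lem:transfer} and Observation~\ref{obs:levels}(3), a.a.s.\ some set $A_0\subseteq V_0$ of at least $n^\eta$ vertices lies in a level-$k$ support, where $k\le\log_2(1/\lambda)+\log^*(1/\lambda)+O_\eps(1)$.

Fix $t\ge2$ with $(3/2)^{t-1}\eta\ge1$, and choose disjoint sets $V_1,\dots,V_t$ outside $V_0$, each of size $\lfloor\eps n/4t\rfloor$. We may assume that $\G$ contains no $K_6$. Suppose that $A_{i-1}\subseteq V_{i-1}$ has been found in a level-$(k+i-1)$ support, and select $s=\min\{|A_{i-1}|,\lfloor1/p\rfloor\}$ of its vertices. By Tur\'an's theorem they span at least $s^2/20$ non-edges.

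Let $A_i$ be the set of vertices of $V_i$ whose selected neighbours form exactly a non-edge. Then $A_i$ lies in a level-$(k+i)$ support. The edges between $V_{i-1}$ and $V_i$ have not yet been examined, so each vertex of $V_i$ belongs to $A_i$ independently, with probability at least $s^2p^2/80$. Hence a.a.s.\ $|A_i|\ge c\lambda s^2\ge s^{3/2}$, for a constant $c>0$. By the choice of $t$, it follows that a.a.s.\ $|A_t|\ge cn/2$.

The edges from $A_t$ to $V\setminus(V_{t-1}\cup V_t)$ are also unexamined. So a.a.s.\ every vertex of the latter set has five neighbours in $A_t$, and two of these are non-adjacent. Thus $V_0$ lies in a level-$(k+t+1)$ support. Finally, a.a.s.\ every vertex has five neighbours in $V_0$, so $h(\G)\le k+t+2$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
There is an absolute constant $C$ such that, if $(\log n)^{-2}\le\lambda\le1$, then a.a.s.\ $h(G(n,p))\ge\log_2(1/\lambda)-C$.
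\end{prop}

We write $\tw$ for treewidth and refer to~\cite{diestel} for tree decompositions. Two standard facts will be used. First, vertices which pairwise lie in a common bag all lie in one bag. Second, consider a tree decomposition in which each bag has a set of at most $b$ vertices, containing all the vertices it shares with other bags, whose removal leaves a graph of treewidth at most $w$. Then the whole graph has treewidth at most $w+b$.

Call a graph \emph{overfull} if it has more than twice as many edges as vertices. Proposition~\ref{prop:lower} will be deduced from the following deterministic lemma.

\begin{lemma}\label{lem:witness}
Let $k\ge1$, let $B$ be a cluster of level at most $k$, and let $T\subseteq B$ with $|T|\le7$. Then at least one of the following holds.
\begin{enumerate}
\item The graph $B$ has an overfull subgraph of treewidth at most $330\cdot2^k$.
\item There is a set $H$ with $T\subseteq H\subseteq B$, $\delta(H)\le\delta(B)$ and $\tw(H)\le330\cdot2^k$.
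\end{enumerate}
\end{lemma}

The idea is that supports of one level fit together like a tree, and that each descent by one level doubles the number of vertices we need to keep track of. This picture fails where supports overlap in unexpected ways. However, each failure lowers the deficiency, and so it can happen only a bounded number of times.

\subsection*{The growth procedure}
Work in the graph induced on $B$, so that all classes and supports are those of this graph. Let $f$ be a member of a level-$k$ class with support $B$, and let $K\subseteq B$ be any set containing $f$. We enlarge $K$ in $k$ stages, through sets $Y$ with $\delta(Y)=\delta(K)$, and we \emph{mark} non-edges along the way.

The procedure stops early if it finds a \emph{gain}. This is a cluster $U$, either a cherry or of level at most $k-1$, such that $U\cap Y$ is big, $|U\cap Y|\le6$ and $\delta(Y\cup U)<\delta(Y)$. If stage $j$ is completed, we call the resulting set $Y_j$. The marked non-edges will then form a union of level-$j$ classes with supports in $Y_j$. From the end of stage $1$ onwards we will also have:
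\begin{itemize}
\item[$(*)$] Every non-edge in $Y$ with two centres in $Y$ is marked.
\end{itemize}

\emph{Stage $1$.} Put $Y=K$ and mark all non-edges in $K$. Treat each marked non-edge $g$ once, as follows. Add the centres of $g$ that are not yet in $Y$, one at a time, and then mark all non-edges consisting of two centres of $g$. If a centre about to be added has a third neighbour in $Y$, then its cherry is a gain and we stop. Otherwise each added vertex has exactly two older neighbours. We call it a \emph{child} of the non-edge that they form.

At the end of the stage, the marked non-edges form a union of level-$1$ classes by Observation~\ref{obs:levels}(2). To check $(*)$, consider the four-cycle formed by a non-edge and two of its centres. If it lies in $K$ there is nothing to prove. If not, its newest vertex is a child of one of its diagonals. That diagonal is marked, and so is the other if it is a non-edge.

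\emph{Stage $j+1$, for $1\le j<k$.} We maintain a tree decomposition of $Y$, starting with the single bag $Y_j$ as its root. Suppose that the support of an unmarked level-$j$ class shares a non-edge $g$ with a bag. Choose such a class, taking the class of $g$ itself if that is unmarked, and let $A$ be its support. If $A=g$, mark the class and move on. Otherwise $A$ is a cluster.

Suppose that $|A\cap Y|\ge4$. Let $U$ be a minimal node of a standard merge tree of $A$ with $|U\cap Y|\ge4$. Then $|U\cap Y|\le6$. If $U\cap Y$ were tight in $U$, then by Lemma~\ref{lem:tight} and Observation~\ref{obs:standard} some member of the chosen class would lie in $Y$ and have two centres in $Y$. This contradicts $(*)$. So $U$ is a gain, and we stop. We also stop if $|A\cap Y|\le3$ and $\delta(Y\cup A)<\delta(Y)$, since $A$ is then a gain.

In the remaining case, Observation~\ref{obs:add} shows that $A\cap Y$ is tight in $A$, and that no edge joins $A\setminus Y$ to $Y\setminus A$. So $A\cap Y$ is either $g$ or a cherry containing $g$, and $\delta(A)=4$. In particular $A$ contains no triangle. The vertices of $A\cap Y$ pairwise lie in a common bag, so one bag contains them all. Attach $A$ to that bag, add $A$ to $Y$, and mark the chosen class. We call the old intersection $A\cap Y$ the \emph{adhesion} of $A$, and we write $g_A=g$. Note that the class of $g$ is now marked.

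To see that $(*)$ persists, let $Q$ be a four-cycle in $Y\cup A$ which does not lie in the old set $Y$. If $Q\subseteq A$, then $Q$ is a square and is tight in $A$. By Lemma~\ref{lem:tight} and Observation~\ref{obs:standard}, one of its diagonals is in the class of $A$. Otherwise $Q$ has opposite vertices in $A\setminus Y$ and $Y\setminus A$. Its other two vertices lie in the adhesion, and they are non-adjacent because $A$ has no triangle, so they form $g$. In both cases $Q$ is a square with a marked diagonal, and hence both its diagonals are marked.

The stage ends when no class can be chosen. Every marked level-$j$ support lies in a bag, so the marked non-edges then form a union of level-$(j+1)$ classes. Since $f$ is marked, if no gain is ever found then $Y_k=B$.

\begin{claim}\label{clm:hull}
At any moment of stage $j$, each set $T\subseteq Y$ of at most $r$ vertices lies in a set $H$ with $K\subseteq H\subseteq Y$, $\delta(H)\le\delta(K)$ and
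\[
\tw(H)\le\tw(K)+3(2^j-1)(r+2).
\]
\end{claim}

\begin{proof}
We use induction on $j$, for all $k$, $B$ and $K$ at once.

Let $j=1$. For a marked non-edge $g\not\subseteq K$, let $g^-$ be the non-edge whose treatment first marked it. We show, in order of marking, that the newer end of $g$ is a child of $g^-$. A centre of $g^-$ which is newer than both ends of $g^-$, and is not in $K$, is a child of $g^-$. So just before $g^-$ is treated, its centres in $Y$ lie in $K$ if $g^-\subseteq K$. Otherwise they are the older neighbours of the newer end of $g^-$, which by induction are the ends of $g^{--}$. Any non-edge formed by these old centres was already marked, so the assertion follows. It also follows that the other end of $g$ is a child of $g^-$, or lies in $g^{--}$, or lies in $K$ with $g^-\subseteq K$.

Each vertex of $T\setminus K$ is a child of some $g$, and so determines a chain $g,g^-,g^{--},\dots$ ending in $K$. Let $H$ be the union of $K$, $T$ and these chains. It contains the two older neighbours of each of its vertices outside $K$, so $\delta(H)=\delta(K)$.

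For each $g$ on a chain, form a bag consisting of $g$, the children of $g$ in $T$, and the non-edges $g'$ on chains with $(g')^-=g$. Attach it to the bag of $g^-$, or to a root bag $K$ if $g\subseteq K$. Each vertex in the bag of $g$ is either a child of $g$ or lies in the bag to which it is attached. So we have a tree decomposition of $H$. The bags other than $K$ have at most $2r+2$ vertices each, and they meet $K$ in at most $3r$ vertices altogether. Hence $\tw(H)\le\tw(K)+3(r+2)$.

Now consider stage $j+1$. Assign each vertex of $T$ to one bag containing it, and take the subtree spanned by these bags and the root. For a bag $A$ of this subtree, let $T_A$ consist of the vertices assigned to $A$, the non-edges $g_{A'}$ for the bags $A'$ of the subtree attached directly below $A$, and $g_A$ if $A$ is not the root. There are at most $r$ such bags $A'$, and $|T_A|\le2r+2$.

For the root, induction gives a set $H_A\supseteq T_A\cup K$ with $\delta(H_A)\le\delta(K)$. Any other bag $A$ is a cluster of level at most $j$ with $\delta(A)=4$. Run the procedure in $A$, starting from a single non-edge. By Lemma~\ref{lem:dense} it finds no gain, so induction gives a set $H_A$ with $T_A\subseteq H_A\subseteq A$ and $\delta(H_A)\le4$. In both cases
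\[
\tw(H_A)\le\tw(K)+3(2^j-1)(2r+4).
\]

Enlarge each $H_A$ to contain the adhesions of $A$ and of the bags $A'$. Every vertex added is a centre of a non-edge in $H_A$, so the deficiency does not increase. Let $H$ be the union of the enlarged sets. They form a tree decomposition of $H$, in which each set shares only the at most $3(r+1)$ vertices of those adhesions with the others. This gives the bound on $\tw(H)$. Each adhesion has deficiency $4$, so $\delta(H)\le\delta(K)$ by~\eqref{eq:mod}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Put $a_k=330\cdot2^k$. We use induction on $k$ and assume that (1) fails. Run the growth procedure, initially with $K=f$.

Suppose that it finds a gain $U$ at a set $Y$, and let $Z=U\cap Y$. If some edge joins $U\setminus Y$ to $Y\setminus U$, choose one, say $uy$ with $u\in U$. Apply the inductive hypothesis to $U$, or take all of $U$ if it is a cherry. This gives $H'\subseteq U$ containing $Z$ and $u$, with $\delta(H')\le\delta(U)$ and $\tw(H')\le a_{k-1}$. Claim~\ref{clm:hull} gives $H\subseteq Y$ containing $K$, $Z$ and $y$, with $\delta(H)\le\delta(K)$ and $\tw(H)\le\tw(K)+27\cdot2^k$.

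We have $H\cap H'=Z$ and $\delta(U)\le\delta(Z)$. Since $U$ is a gain, either $\delta(U)<\delta(Z)$ or the edge $uy$ exists. So by~\eqref{eq:mod}, the set $K'=H\cup H'$ satisfies $\delta(K')<\delta(K)$.

Form a graph on $K'$ from the edges of $H$, the edges of $H'$, and five of the edges between $H\setminus Z$ and $H'\setminus Z$, or all of them if there are fewer. Its treewidth is at most
\begin{equation}\label{eq:tw}
\max\{\tw(K)+27\cdot2^k,\ a_{k-1}\}+11.
\end{equation}
If five such edges were used, this graph is overfull, because $\delta(K)\le4$. Otherwise it is the graph induced on $K'$, and we restart the procedure with $K'$ in place of $K$.

Over the first five runs, the bounds~\eqref{eq:tw} do not exceed $a_{k-1}+5(27\cdot2^k+11)\le a_k$. So no overfull graph arises in these runs. The deficiency of $K$ starts at $4$ and drops at each restart, so five gains would make $K$ overfull. Hence one of the first five runs ends with $Y=B$, and then $\delta(K)=\delta(B)$. Claim~\ref{clm:hull} now gives a set $H$ as in (2).
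\end{proof}

\subsection*{Counting graphs of small treewidth}

\begin{lemma}\label{lem:count}
There is an absolute constant $C$ such that, for all $m,w\ge1$ and $\ell\le2m+1$, the number of graphs on $\{1,\dots,m\}$ with $\ell$ edges and treewidth less than $w$ is at most $m!\,(Cw)^{m+1}$.
\end{lemma}

\begin{proof}
We may assume that $w\le m$. Such a graph has a rooted tree decomposition with bags of size at most $w$, in which each node has at most two children and \emph{introduces} at most one vertex. Here a vertex is introduced at the node nearest the root whose bag contains it.

Repeatedly cut off a minimal branch which introduces at least $w$ vertices, and then take what remains, if anything, as a final piece. This divides the tree into $t\le2m/w$ pieces, each introducing at most $2w$ vertices. Merge the bags within each piece. A merged bag consists of the vertices it introduces and at most $w$ vertices of the merged bag above it, so it has size at most $3w$.

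There are $2^{O(m)}$ choices for the rooted tree of pieces and for the numbers $m_1,\dots,m_t$ of introduced vertices. Since $1/m_i!\le\e^w/w^{m_i}$, there are at most $m!\,\e^{2m}w^{-m}$ ways to distribute the vertices among the pieces. There are at most $2^{3wt}\le2^{6m}$ choices for the inherited vertices. Every edge lies in the merged bag which introduces one of its ends, so there are at most $3wm$ possible edges. Hence there are at most $(3wm)^\ell/\ell!\le\e^{3m}w^{2m+1}$ choices for the edge set. Multiplying these estimates gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $C$ be the constant of Lemma~\ref{lem:count}. Let $k$ be the largest integer for which $w=330\cdot2^k+1$ satisfies $Cw\lambda\le\frac12$. We may assume that such a $k$ exists and is at least $1$, since otherwise $\log_2(1/\lambda)$ is bounded by an absolute constant. Then $k=\log_2(1/\lambda)-O(1)$.

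Fix three vertices. If $h(\G)\le k$, then by Lemma~\ref{lem:witness} the graph $\G$ has a subgraph of treewidth less than $w$, on some number $m$ of vertices, of one of two kinds. Either it has $2m+1$ edges, or it has $2m-4$ edges and contains the three fixed vertices. By Lemma~\ref{lem:count}, the expected numbers of these two kinds of subgraph are at most
\[
\sum_mn^m(Cw)^{m+1}p^{2m+1}=O\Bigl(\frac p\lambda\Bigr)
\qquad\text{and}\qquad
\sum_mm^3n^{m-3}(Cw)^{m+1}p^{2m-4}=O\Bigl(\frac1{n\lambda^3}\Bigr).
\]
Both tend to $0$, so a.a.s.\ $h(\G)>k$.
\end{proof}

\end{document}
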